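# Satisfiability for Fragments of XPath with Reflexive-Transitive Axes Based on Forest Representatives

Claude

*Autonomous unpublished manuscript*

## Abstract

XPath is the standard language for selecting nodes of XML documents. As soon as it can compare data values, its satisfiability problem becomes undecidable, even for small sets of navigation axes. Reflexive-transitive axes are an exception. Figueira proved that *descendant-or-self* and the two *sibling-or-self* axes give a fragment of elementary complexity, and he conjectured that the same holds when *ancestor-or-self* is added.

In this paper, we settle this conjecture: the fragment is decidable, but it is not elementary. First, we give a decision procedure for a larger logic, which also has the *child* and *parent* axes and the Kleene star. It replaces forests of unbounded size by representatives of bounded size. Then, we prove that *ancestor-or-self* and one *sibling-or-self* axis already make the problem ACKERMANN-hard, which matches the upper bound. Finally, we show that the fragment with the two vertical reflexive-transitive axes is elementary. This determines which sets of reflexive-transitive axes have elementary complexity.

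## 1. Introduction

Satisfiability is a basic problem in the static analysis of a query language. For a language closed under Boolean operations, containment and equivalence of queries reduce to it. For XPath, it is usually studied over *data trees*, whose nodes carry a label from a finite alphabet and a value from an infinite domain. Purely navigational XPath is EXPTIME-complete [13]. With tests for equality and inequality of data values, it is undecidable [12].

Decidability can be recovered by restricting the axes along which an expression may move. Strict transitive axes behave badly: one strict sibling axis leads to non-primitive recursive complexity, and two lead to undecidability [9]. Their reflexive versions behave much better. The fragment with right-sibling-or-self ($\to^*$) and left-sibling-or-self ($\leftarrow^*$) is elementary [4], and it remains so with descendant-or-self ($\downarrow^*$) [7].

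In this paper, we consider the fragment that also has ancestor-or-self ($\uparrow^*$). Figueira conjectured it to be decidable with elementary complexity [4, 7]. To the best of our knowledge, even its decidability has remained open.

**Related work.** Downward XPath is EXPTIME-complete [5]. Forward XPath, which moves down and to the right, is decidable but not primitive recursive [6]. The two results closest to ours are incomparable.

- In [10], Figueira and Segoufin prove the decidability of vertical XPath, which has the child and parent axes and the Kleene star, but no sibling axis. They combine duplication of subtrees with a well-quasi-order that counts data values. We use both ideas.
- In [7], Figueira puts the fragment with $\downarrow^*$, $\to^*$, and $\leftarrow^*$ in 3EXPSPACE. No upward move is allowed. The distinction between a few rigid data values and the remaining flexible ones, which we adopt, comes from [4, 7].

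In [1], Bojańczyk and Lasota translate XPath into class automata, which check one regular condition separately for each data value. Emptiness of these automata is undecidable. Section 3 is a translation of this kind, designed so that the regular condition has additional closure properties.

Our method resembles the one that Molinari, Montanari, and Peron developed for model checking interval temporal logic [14]. They summarize a path of a Kripke structure by a *descriptor* that is compatible with concatenation, and they show that every descriptor has a *representative* of bounded length. Two observations give their bound. First, the information collected from the prefixes of a path can only grow. Second, the relevant state can be reduced to a vector of cardinalities, called a *configuration*, which cannot repeat along a representative.

We borrow this terminology for forests with data. Growth along prefixes shows that a sequence of siblings has boundedly many rigid values, however long it is. Configurations count the other values. Since these counts are unbounded, where [14] uses the lexicographic order we use the componentwise order, as in the theory of well-structured systems [11].

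**Main contributions.** Table 1 summarizes the results.

| Axes | Kleene star | Satisfiability | Source |
|---|---|---|---|
| $\downarrow^*,\to^*,\leftarrow^*$ | no | 3EXPSPACE | [7] |
| $\downarrow,\uparrow,\downarrow^*,\uparrow^*$ | yes | decidable | [10] |
| $\downarrow^*,\uparrow^*$ | yes | elementary | Theorem 24 |
| $\uparrow^*,\leftarrow^*$ | no | ACKERMANN-complete | Corollary 22 |
| $\downarrow^*,\uparrow^*,\to^*,\leftarrow^*$ | no | ACKERMANN-complete | Corollary 22 |
| $\downarrow,\uparrow,\downarrow^*,\uparrow^*,\to^*,\leftarrow^*$ | yes | ACKERMANN-complete | Corollary 22 |

*Table 1: Satisfiability of XPath with data tests.*

There are three technical contributions.

- *A small model theorem.* Every satisfiable formula of the logic in the last row has a model of Ackermannian size. This logic contains the fragments of both [7] and [10].
- *A matching lower bound.* A sibling axis confines navigation to one level of a tree, so a formula can state that this level holds a single value. Together with $\uparrow^*$, this suffices to simulate counters with resets. The elementary part of the conjecture therefore fails.
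- *An elementary fragment.* With only $\downarrow^*$ and $\uparrow^*$, a whole branch has boundedly many rigid values, and the counts in a configuration become irrelevant. Representatives then have elementary size.

**Organization of the paper.** Section 2 fixes notation and recalls two complexity results. Section 3 translates formulas into conditions on single data values. Section 4 introduces descriptors and configurations, and Section 5 derives the decision procedure. Section 6 proves the lower bound, and Section 7 treats the vertical fragment. Two proofs are deferred to the appendix.

## 2. Preliminaries

### 2.1. XPath over data trees

Trees are finite, ordered, and unranked. A *forest* is a possibly empty sequence of trees, and $|F|$ is the number of nodes of the forest $F$. A *subtree* consists of a node and all its descendants. In a *data tree*, each node has a label from a finite alphabet $\Sigma$ and a *datum* from a countably infinite set $\mathbb D$.

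We use six *axes*: child ($\downarrow$), parent ($\uparrow$), and the four reflexive-transitive axes $\downarrow^*,\uparrow^*,\to^*,\leftarrow^*$. All six are primitive symbols, and there is no next-sibling axis. For a set $X$ of axes, the path expressions $\alpha,\beta$ and the formulas $\varphi,\psi$ of $\mathrm{regXPath}(X)$ are given by

$$
\alpha ::= \varepsilon \mid o \mid [\varphi] \mid \alpha\beta \mid \alpha\cup\beta \mid (\alpha)^*,
\qquad
\varphi ::= a \mid \neg\varphi \mid \varphi\wedge\psi \mid \langle\alpha=\beta\rangle \mid \langle\alpha\neq\beta\rangle ,
$$

where $o\in X$ and $a\in\Sigma$. The fragment $\mathrm{XPath}(X)$ omits $(\alpha)^*$. We write $\mathrm{regXPath}$ when $X$ contains all six axes.

Path expressions denote binary relations on nodes. The expression $\varepsilon$ is the identity, and $[\varphi]$ is the identity on the nodes satisfying $\varphi$. The other constructs are composition, union, and reflexive-transitive closure.

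The formula $a$ holds at the nodes labelled by $a$. The formula $\langle\alpha=\beta\rangle$ (resp., $\langle\alpha\ne\beta\rangle$) holds at $x$ if some $\alpha$-successor and some $\beta$-successor of $x$ have equal (resp., different) data. We abbreviate $\langle\alpha=\alpha\rangle$ by $\langle\alpha\rangle$.

A formula is *satisfiable* if it holds at some node of some data tree, and *root-satisfiable* if it holds at the root of some data tree. Clearly, $\varphi$ is satisfiable if and only if $\langle\downarrow^*[\varphi]\rangle$ is root-satisfiable. We prove the upper bounds for root-satisfiability in fragments containing $\downarrow^*$, so they apply to both problems.

**Example 1.** The formula $\neg\langle\leftarrow^*[a]\neq\leftarrow^*[a]\rangle$ holds at $x$ if all $a$-labelled nodes among $x$ and its left siblings have the same datum. It does not bound the number of these nodes. Indeed, no formula notices when an exact copy of a subtree is inserted next to the original. If a datum is renamed in the copy, however, this formula may become false.

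### 2.2. Ackermannian complexity

Let $\mathrm{Ack}$ be the Ackermann function. The class ACKERMANN consists of the problems decidable in time $\mathrm{Ack}(p(n))$ for some primitive recursive $p$. Allowing time elementary in such a bound does not change the class. Hardness is defined by primitive recursive reductions, and no hard problem is primitive recursive [15].

**Theorem 1** ([8, 15]). *There is a primitive recursive function $p$ with the following property. Let $v_0,\dots,v_{\ell-1}\in\mathbb N^h$ be such that all entries of $v_i$ are at most $c\cdot2^i$, and there are no $i<j$ with $v_i\le v_j$ componentwise. Then $\ell\le\mathrm{Ack}(p(h+c))$.*

A *reset machine* has finitely many control states and counters over $\mathbb N$. Each transition increments a counter, decrements a positive counter, or sets a counter to zero.

**Theorem 2** ([16, 15]). *It is ACKERMANN-hard to decide whether a reset machine, started in a state $q_0$ with all counters zero, can reach a given state $q_f$.*

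## 3. Class conditions

In this section, we reduce root-satisfiability to a condition that looks at one data value at a time. We fix a formula $\varphi$ of regXPath. We may assume that $\Sigma$ consists of the labels occurring in $\varphi$ and one further label.

Let $\Phi$ be the set of subformulas of $\varphi$, including those inside path expressions, and let $\Gamma=\Sigma\times2^\Phi$. In a $\Gamma$-labelled tree, the second component of the label of $x$ is its *type* $\tau(x)$.

For each argument $\alpha$ of a data test in $\Phi$, fix an equivalent nondeterministic word automaton whose transitions are labelled by the axes and the tests $[\psi]$ of $\alpha$. We take these automata to be disjoint, and we denote by $E$ the set of all their transitions that are labelled by axes.

A *walk for $\alpha$* in a $\Gamma$-labelled tree is a sequence of pairs (node, state) that follows an accepting run of the automaton for $\alpha$. A transition labelled by an axis moves along that axis, and we call this a *step*. A transition labelled by $[\psi]$ stays at a node whose type contains $\psi$.

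A step from $y$ to $z$ *crosses* the following nodes:

- the parent of $y$, if it exists, when the axis is $\uparrow$, $\to^*$, or $\leftarrow^*$;
- all nodes on the path between $y$ and $z$, including both, when the axis is $\downarrow^*$ or $\uparrow^*$;
- no node, when the axis is $\downarrow$.

Let $\psi=\langle\alpha\ne\beta\rangle\in\Phi$. A walk for $\alpha$ or $\beta$ starting at $x$ is *guarded by $\psi$* if $\psi\notin\tau(x)$ and both $\alpha$ and $\beta$ have a walk starting at $x$. If the types are truthful, all these walks from $x$ end in the same datum.

We use a set $\mathit{Att}$ of $k$ *attributes*. It contains:

- an attribute $\mathit{val}$;
- an attribute $w_\psi$ for each equality test $\psi\in\Phi$;
- two attributes $w^1_\psi,w^2_\psi$ for each inequality test $\psi\in\Phi$;
- an attribute $r_e$ for each $e\in E$.

The attributes $r_e$ are called *anchors*, and they form the set $\mathit{Anc}$.

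**Definition 3.** An *attributed forest* is a $\Gamma$-labelled forest in which every node $x$ has an assignment $\nu_x:\mathit{Att}\to\mathbb D$. A *marked forest* is a $\Gamma$-labelled forest in which every node $x$ has a set $M(x)\subseteq\mathit{Att}$ of *marks*. For an attributed forest $F$ and $d\in\mathbb D$, the marked forest $F\otimes d$ is given by $M(x)=\nu_x^{-1}(d)$.

We write $\gamma_\nu(F)$ for the tree whose root has label $\gamma$ and assignment $\nu$, and has the forest $F$ below it. We use $\gamma_M(G)$ in the same way for marked forests. A walk in a marked tree is a *hit* if its last node has the mark $\mathit{val}$.

**Definition 4.** The *class condition* $L$ is the set of marked trees that satisfy the following at every node $x$.

- **(C1)** The type $\tau(x)$ agrees with the $\Sigma$-label of $x$ and with the Boolean connectives. If $x$ is the root, then $\varphi\in\tau(x)$.
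- **(C2)** Let $\psi=\langle\alpha=\beta\rangle\in\Phi$. If $\psi\in\tau(x)$ and $w_\psi\in M(x)$, then both $\alpha$ and $\beta$ have a hit from $x$. If $\psi\notin\tau(x)$, then they do not both have one.
- **(C3)** Let $\psi=\langle\alpha\neq\beta\rangle\in\tau(x)$. Then $w^1_\psi$ and $w^2_\psi$ are not both in $M(x)$. If $w^1_\psi\in M(x)$, then $\alpha$ has a hit from $x$. If $w^2_\psi\in M(x)$, then $\beta$ has a hit from $x$.
- **(C4)** If a hit guarded by $\psi$ starts at $x$, then $w^1_\psi\in M(x)$.
- **(C5)** If a guarded hit has a step along $e$ that crosses $x$, then $r_e\in M(x)$.

A *solution* is an attributed tree $T$ such that $T\otimes d\in L$ for all $d\in\mathbb D$.

Conditions (C1)–(C4) express the semantics of $\varphi$. Condition (C5) makes a node record every value that cannot safely be renamed below it.

It is not obvious that one anchor per transition suffices, since a node may have arbitrarily many children. The reason is growth along prefixes. Suppose that $e$ is labelled by $\leftarrow^*$. The set of data reachable from a child by first taking $e$ is a union over a prefix of the sequence of siblings, so it grows from left to right. A chain of sets contains at most one singleton. The next lemma states this for all axes.

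**Lemma 5.** *Consider a data tree in which $\tau(x)$ is the set of formulas of $\Phi$ true at $x$. Let $\pi$ and $\pi'$ be guarded walks with steps along the same transition $e$ that cross $x$ and $x'$, respectively. Assume either that $x=x'$, or that $e$ is labelled by $\downarrow^*$ or $\uparrow^*$ and $x$ is an ancestor of $x'$. Then $\pi$ and $\pi'$ end in the same datum.*

*Proof.* Let the two steps go from $y$ to $z$ and from $y'$ to $z'$. We claim that $(y,z')$ or $(y',z)$ belongs to the axis of $e$.

- For $\uparrow$, we have $z=z'=x$.
- For $\to^*$, the four nodes are siblings. If $y$ is not to the right of $y'$, then $(y,z')$ works, and otherwise $(y',z)$ does. The case of $\leftarrow^*$ is symmetric.
- For $\downarrow^*$, the nodes $y,x,x',z'$ lie on one branch in this order, so $(y,z')$ works.
- For $\uparrow^*$, the same holds for $z,x,x',y'$, so $(y',z)$ works.

Say that $(y,z')$ belongs to the axis. Follow $\pi$ up to its step, move to $z'$ along $e$, and continue as $\pi'$. This is a walk for the same expression and from the same node as $\pi$. Since $\pi$ is guarded, the new walk ends in the same datum as $\pi$. It also ends at the last node of $\pi'$. ∎

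We call $\varphi$ *vertical* if it uses no axes other than $\downarrow^*$ and $\uparrow^*$.

**Proposition 6.** *The formula $\varphi$ holds at the root of a data tree with $n$ nodes if and only if there is a solution with $n$ nodes. If $\varphi$ is vertical, the solution can be chosen so that the anchors take at most $k$ values along each branch.*

*Proof.* Given a solution, let $\nu_x(\mathit{val})$ be the datum of $x$. We show by induction on $\psi\in\Phi$ that $\psi\in\tau(x)$ if and only if $\psi$ holds at $x$. Labels and Boolean connectives are handled by (C1). For a data test, the inductive hypothesis shows that the walks for its arguments describe the relations they denote.

- Let $\psi=\langle\alpha=\beta\rangle$. If $\psi\in\tau(x)$, then (C2) for $d=\nu_x(w_\psi)$ shows that both expressions reach $d$. Otherwise, (C2) shows that no value is reached by both.
- Let $\psi=\langle\alpha\neq\beta\rangle$. If $\psi\in\tau(x)$, then by (C3) the values $\nu_x(w^1_\psi)$ and $\nu_x(w^2_\psi)$ are distinct and are reached by $\alpha$ and $\beta$, respectively. Otherwise, either one of the expressions reaches no node, or by (C4) both reach only the datum $\nu_x(w^1_\psi)$.

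By (C1), $\varphi$ then holds at the root.

Conversely, given a model, label each node with its true type and let $\mathit{val}$ be its datum. Assign witnessing data to the attributes of the true tests. If walks guarded by $\psi$ start at $x$, assign their common final datum to $w^1_\psi$. If some guarded walk has a step along $e$ crossing $x$, assign its final datum to $r_e$ at $x$. This is well defined by Lemma 5. Give all remaining attributes one fixed value $d_0$. The result is a solution.

If $\varphi$ is vertical, Lemma 5 also shows that each $r_e$ takes at most one value other than $d_0$ along a branch. The anchors therefore take at most $|E|+1\le k$ values there. ∎

We now turn to the closure properties of $L$. For a marked tree $s$, let $s^\circ$ be $s$ with all marks erased. A node is *free* if none of its marks is an anchor.

**Definition 7.** Consider the following rules, which rewrite a subtree of a marked forest.

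- **(Dup)** Replace $s$ by the two adjacent siblings $s\,s$.
- **(Ins)** Replace $s$ by $s\,s^\circ$ or by $s^\circ s$.
- **(Str)** Replace $\gamma_M(G)$ by $\gamma_M(\gamma_M(G))$. If $M\cap\mathit{Anc}=\emptyset$, it may instead be replaced by $\gamma_M(\gamma_\emptyset(G))$ or by $\gamma_\emptyset(\gamma_M(G))$.

Every application of (Dup) is *legal*. An application of (Ins) is legal if the root of $s$ has a free parent. An application of (Str) is legal if $\varphi$ is vertical.

**Lemma 8.** *The set $L$ is closed under legal applications of the rules to proper subtrees.*

The proof is in Appendix A.1.

A *context* is a marked tree with a hole that stands for a sequence of consecutive children of some node. We write $G\equiv G'$ if $C[G]\in L\Leftrightarrow C[G']\in L$ for every context $C$. This is the syntactic congruence of $L$ on forests [2]. It is compatible with concatenation and with the operations $\gamma_M$.

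**Lemma 9.** *The index of $\equiv$ is bounded by an elementary function of $|\varphi|$.*

The proof is in Appendix A.2.

## 4. Descriptors and configurations

A descriptor states, for each data value, which marked forests are acceptable at a given place in a solution.

**Definition 10.** A *requirement* is a union of $\equiv$-classes that is closed under all legal applications of the rules. It is *flexible* if it is also closed under applications of (Ins) to the top-level trees of a forest.

By Lemma 9, the number of requirements is at most some $m$ that is elementary in $|\varphi|$. We put $b=3m+6k$.

**Definition 11.** A *descriptor* is a pair $D=(\delta,N)$ such that:

- $\delta$ maps $\mathbb D$ to requirements, and it has the same value $\delta_\infty$ at all but finitely many arguments;
- $N\subseteq\mathbb D$ is a set of at most $2k$ *named* values;
- $\delta(d)$ is flexible for all $d\notin N$.

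An attributed forest $F$ *realizes* $D$ if $F\otimes d\in\delta(d)$ for all $d\in\mathbb D$. A value $d$ is *active* if $d\notin N$ and $\delta(d)\neq\delta_\infty$. The *size* $\|D\|$ is the number of active values.

The identity of the values plays no role, so we keep only cardinalities.

**Definition 12.** For a requirement $\kappa$, let $n_\kappa$ and $c_\kappa$ be the numbers of named and of active values $d$ with $\delta(d)=\kappa$. The *configuration* of $D$ is $(\delta_\infty,(n_\kappa)_\kappa,(c_\kappa)_\kappa)$. The *shape* of $D$ is $(\delta_\infty,(n_\kappa)_\kappa,\{\kappa\mid c_\kappa>0\})$. We write $D\preceq D'$ if $D$ and $D'$ have the same shape and $c_\kappa\le c'_\kappa$ for all $\kappa$.

There are at most $\sigma=m(2k+1)^m2^m$ shapes. Descriptors with the same configuration differ by a permutation of $\mathbb D$, so they are realized by forests of the same sizes. The next lemma shows that the counts can always be increased.

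**Lemma 13.** *If $F$ realizes $D$ and $D\preceq D'$, then $D'$ is realized by a forest with at most $2^{\|D'\|-\|D\|}|F|$ nodes.*

*Proof.* It suffices to increase one positive count $c_\kappa$ by one while doubling the number of nodes. Let $d$ be active with $\delta(d)=\kappa$. Choose $d'\notin N$ that does not occur in $F$ and has $\delta(d')=\delta_\infty$.

Write $F=T_1\cdots T_n$. Let $T_i'$ be $T_i$ with $d$ replaced by $d'$ in all assignments, and put $F'=T_1T_1'\cdots T_nT_n'$. With $s_i=T_i\otimes d$, we have

$$
F'\otimes d=s_1s_1^\circ\cdots s_ns_n^\circ,\qquad F'\otimes d'=s_1^\circ s_1\cdots s_n^\circ s_n .
$$

Both forests belong to $\kappa$, because $s_1\cdots s_n\in\kappa$ and $\kappa$ is flexible. For any other value $d''$, the forest $F'\otimes d''$ is obtained from $F\otimes d''$ by (Dup). Hence $F'$ realizes the descriptor obtained from $D$ by giving $d'$ the requirement $\kappa$. ∎

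Forests are built by concatenation and by adding roots. Both operations have a counterpart on descriptors.

**Definition 14.** An *inference* derives a descriptor $D=(\delta,N)$ from premises $D_i=(\delta_i,N_i)$ in one of two ways.

- *Concatenation*, from $D_1$ and $D_2$: $\ \delta_1(d)\,\delta_2(d)\subseteq\delta(d)$ for all $d$.
- *Rooting* by a label $\gamma$ and an assignment $\nu$, from $D_1$: $\ \gamma_{\nu^{-1}(d)}(G)\in\delta(d)$ for all $d$ and all $G\in\delta_1(d)$.

If each premise $D_i$ is realized by $F_i$, then $D$ is realized by $F_1F_2$ or by $\gamma_\nu(F_1)$, respectively. The converse also holds.

**Lemma 15.** *Let $F$ realize $D=(\delta,N)$.*

1. *If $F=F_1F_2$, then $D$ follows by concatenation from descriptors that are realized by $F_1$ and $F_2$ and have $N$ as their set of named values.*
2. *If $F=\gamma_\nu(F_1)$, and $N_1\supseteq\nu(\mathit{Anc})$ has at most $2k$ elements, then $D$ follows by rooting by $\gamma$ and $\nu$ from a descriptor $(\delta_1,N_1)$ realized by $F_1$.*

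*Proof.* For item 1, put

$$
\delta_2(d)=\{G\mid (F_1\otimes d)\,G\in\delta(d)\},\qquad
\delta_1(d)=\{G\mid GG'\in\delta(d)\text{ for all }G'\in\delta_2(d)\}.
$$

For item 2, put $\delta_1(d)=\{G\mid\gamma_{\nu^{-1}(d)}(G)\in\delta(d)\}$.

All these sets are unions of $\equiv$-classes, and they are independent of $d$ outside a finite set. A legal application of a rule inside $G$ remains legal when $G$ is concatenated with another forest or placed below a root. Hence the sets are requirements.

In item 1, top-level trees stay at the top level, so $\delta_1(d)$ and $\delta_2(d)$ are flexible whenever $\delta(d)$ is. In item 2, the root is free for $d\notin N_1$. Applying (Ins) to its children is then legal, and so $\delta_1(d)$ is flexible.

The inclusions of Definition 14 and the claims about realization hold by construction. ∎

For a finite set $S\supseteq N$, the *restriction* $D|_S$ has the same named values as $D$, agrees with $\delta$ on $S$, and has requirement $\delta_\infty$ elsewhere.

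**Lemma 16.**

1. *Every descriptor $D$ has some $D'\preceq D$ with $\|D'\|\le m$.*
2. *If $D'\preceq D$, there is a set $S'$ of $\|D'\|$ values such that $D'\preceq D|_S\preceq D$ for all finite $S\supseteq S'\cup N$.*
3. *An inference remains valid when all its descriptors are restricted to one finite set $S$. Here $S$ must contain all their named values and, for a rooting, the range of $\nu$.*

*Proof.* For item 1, keep one active value for each $\kappa$ with $c_\kappa>0$. For item 2, choose $c'_\kappa$ active values of $D$ with requirement $\kappa$, for each $\kappa$.

For item 3, nothing changes at $d\in S$. At $d\notin S$, the required inclusion concerns only the requirements at infinity and, for a rooting, the empty set of marks. It holds because the original inference satisfies it at all but finitely many values. ∎

Finally, we relate descriptors to solutions. For a solution $T=\gamma_\nu(F)$, let $D_T=(\delta,\nu(\mathit{Att}))$, where $\delta(d)=\{G\mid\gamma_{\nu^{-1}(d)}(G)\in L\}$.

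**Proposition 17.** *The pair $D_T$ is a descriptor realized by $F$. If some descriptor with the shape of $D_T$ is realized by a forest with $n$ nodes, then there is a solution with $n+1$ nodes.*

*Proof.* By Lemma 8, each $\delta(d)$ is a requirement, and it is flexible for $d\notin\nu(\mathit{Att})$. The forest $F$ realizes $D_T$ because $T$ is a solution.

No value is active in $D_T$, so every descriptor with its shape also has its configuration. After a permutation of $\mathbb D$, the given forest becomes a forest $F'$ that realizes $D_T$. Then $\gamma_\nu(F')$ is a solution. ∎

## 5. A satisfiability procedure for regXPath based on forest representatives

In this section, we show that every realizable descriptor lies above one that is realized by a forest of bounded size. We call such a forest a *representative*.

Let $R_0$ be the set of descriptors realized by the empty forest. Let $R_{n+1}$ be the set of all $D$ such that $D'\preceq D$ for some $D'$ that either belongs to $R_n$ or follows by one inference from premises in $R_n$. These sets have three immediate properties.

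- They are upward closed under $\preceq$. For $R_0$, this holds because descriptors of the same shape use the same requirements.
- They form an increasing chain, and $R_{n+1}=R_n$ implies that all later sets equal $R_n$.
- Every realizable descriptor belongs to some $R_n$. This follows from Lemma 15 by induction on the size of a realizing forest, taking $N_1=\nu(\mathit{Anc})$ in item 2.

Put $g(n)=b(2^{n+1}-1)$ and $f(n)=2^{b\cdot2^{n+3}}$.

**Lemma 18.** *For every $D\in R_n$, there is $D'\in R_n$ such that $D'\preceq D$, $\|D'\|\le g(n)$, and $D'$ is realized by a forest with at most $f(n)$ nodes.*

*Proof.* We proceed by induction on $n$.

*Base case.* Apply Lemma 16(1) and take the empty forest.

*Inductive step.* By transitivity of $\preceq$ and the inductive hypothesis, we may assume that $D$ itself follows by one inference from one or two premises $D_i\in R_n$. Let $D_i'\preceq D_i$ be given by the inductive hypothesis. Let $S$ be the union of:

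- the sets given by Lemma 16(2) for $D_i'\preceq D_i$;
- one active value of $D$ for each requirement with a positive count in $D$;
- all named values of the descriptors involved and, for a rooting, the range of $\nu$.

Then $|S|\le2g(n)+m+6k\le g(n+1)$.

Since $D_i'\preceq D_i|_S$, the descriptors $D_i|_S$ belong to $R_n$. By Lemma 13, each of them is realized by a forest with at most $2^{g(n+1)}f(n)$ nodes. By Lemma 16(3), the descriptor $D'=D|_S$ follows from them by one inference.

Hence $D'\in R_{n+1}$, $D'\preceq D$, and $\|D'\|\le g(n+1)$. Moreover, $D'$ is realized by a forest with at most $2\cdot2^{g(n+1)}f(n)+1\le f(n+1)$ nodes. ∎

It remains to bound the number of rounds. Let $\ell_\varphi=\mathrm{Ack}(p(\sigma+m+4b))$, where $p$ is the function of Theorem 1.

**Theorem 19.** *If $\varphi$ is root-satisfiable, then it holds at the root of a data tree with at most $f(\ell_\varphi)+1$ nodes.*

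*Proof.* Suppose that $R_n\ne R_{n+1}$ for all $n<\ell$. For each such $n$, choose $D_n\in R_{n+1}\setminus R_n$. Since $R_n$ is upward closed, Lemma 18 allows us to choose it with $\|D_n\|\le g(n+1)\le4b\cdot2^n$.

For $i<j$, we have $D_i\in R_j$ and $D_j\notin R_j$, so $D_i\not\preceq D_j$. Encode a configuration as a vector in $\mathbb N^{\sigma+m}$, made of a unit vector that identifies the shape, followed by the counts $c_\kappa$. This encoding turns $\preceq$ into the componentwise order. Theorem 1 gives $\ell\le\ell_\varphi$. Thus every realizable descriptor belongs to $R_{\ell_\varphi}$.

By Proposition 6, there is a solution $T$. Its descriptor $D_T$ is realizable. By Lemma 18, some descriptor of the same shape is realized by a forest with at most $f(\ell_\varphi)$ nodes. Propositions 17 and 6 give the required data tree. ∎

The resulting procedure never has to construct a descriptor.

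> **Algorithm 1.** $\mathtt{Sat}(\varphi)$
> 1. Compute $n=f(\ell_\varphi)+1$.
> 2. Enumerate all data trees with at most $n$ nodes and with data from a fixed set of $n$ values.
> 3. Accept if and only if $\varphi$ holds at the root of one of them.

The numbers $m$, $\sigma$, and $b$ are elementary in $|\varphi|$, and a formula can be evaluated on a tree in polynomial time. The running time is therefore elementary in $\ell_\varphi$.

**Theorem 20.** *Satisfiability and root-satisfiability for regXPath are in ACKERMANN.*

## 6. The fragment XPath($\uparrow^*,\leftarrow^*$)

In this section, we show that the bound of Theorem 20 is tight already for two reflexive-transitive axes. Matching increments with decrements through data values is a standard technique [3, 9]. Our task is to carry it out without strict axes.

We place the transitions of a run along a branch, and we store their data on leaves to the left of that branch. From such a leaf, $\uparrow^*$ reaches only strictly earlier transitions. The formula of Example 1 ensures that a transition creates at most one token in each counter.

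**Theorem 21.** *Satisfiability for $\mathrm{XPath}(\uparrow^*,\leftarrow^*)$ and for $\mathrm{XPath}(\uparrow^*,\to^*)$ is ACKERMANN-hard.*

*Proof.* By symmetry, it suffices to treat the first fragment. We reduce from the problem of Theorem 2.

View the states and the counters of the machine as *places* that hold tokens. A transition *consumes* one token from its source state and *produces* one in its target state. In addition, it produces a token in a counter, consumes one from a counter, or *resets* a counter. No transition resets a place in which it produces or consumes.

Add a transition $u_0$ that only produces a token in $q_0$, and a transition $u_f$ that only consumes a token from $q_f$. The machine reaches $q_f$ if and only if some sequence of transitions can be fired from empty places, ends with $u_f$, and contains $u_0$ at most once.

The labels are the transitions, a symbol $\#$, and symbols $\mathit{in}_p,\mathit{out}_p$ for each place $p$. Let $U$ be the disjunction of all transitions. Let $P_p$, $C_p$, and $Z_p$ be the disjunctions of the transitions that produce in $p$, consume from $p$, and reset $p$, respectively. Define

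$$
\begin{aligned}
\mathit{good}_p={}&\mathit{in}_p\ \wedge\ \langle\varepsilon={\uparrow^*}[P_p]{\leftarrow^*}[\mathit{out}_p]\rangle\ \wedge\ \neg\langle\varepsilon={\uparrow^*}[C_p]{\leftarrow^*}[\mathit{in}_p]\rangle\\
&\wedge\ \neg\langle\varepsilon={\uparrow^*}[Z_p]{\uparrow^*}[P_p]{\leftarrow^*}[\mathit{out}_p]\rangle,\\[2pt]
\mathit{ok}={}&\bigwedge_p\big(P_p\Rightarrow\neg\langle{\leftarrow^*}[\mathit{out}_p]\ne{\leftarrow^*}[\mathit{out}_p]\rangle\big)\ \wedge\ \bigwedge_p\big(C_p\Rightarrow\langle{\leftarrow^*}[\mathit{good}_p]\rangle\big)\\
&\wedge\ \big(u_0\Rightarrow\langle{\leftarrow^*}[\neg\langle{\uparrow^*}[U]\rangle]\rangle\big),\\[2pt]
\xi={}&u_f\wedge\neg\langle{\uparrow^*}[U\wedge\neg\mathit{ok}]\rangle .
\end{aligned}
$$

The formula $\xi$ can be built in polynomial time. We show that it is satisfiable if and only if the machine reaches $q_f$.

($\Leftarrow$) Take a firing sequence $t_1\cdots t_n$ as above, so that $t_1=u_0$. Give each token a fresh datum when it is produced. Start from a root $x_0$ labelled by $\#$. For $j=1,\dots,n$, the children of $x_{j-1}$ are, from left to right:

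- a leaf $\mathit{in}_p$ for each token that $t_j$ consumes from a place $p$, carrying the datum of that token;
- a leaf $\mathit{out}_p$ for each token that $t_j$ produces in a place $p$, carrying the datum of that token;
- a node $x_j$ labelled by $t_j$.

A token consumed by $t_j$ was produced earlier, was not consumed earlier, and was produced after all earlier resets of its place. Hence every $\mathit{in}_p$ leaf satisfies $\mathit{good}_p$. The other conjuncts of $\mathit{ok}$ clearly hold at each $x_j$ with $j\geq1$, so $\xi$ holds at $x_n$.

($\Rightarrow$) Let $\xi$ hold at $x$. Let $x_1,\dots,x_n=x$ be the ancestors-or-self of $x$ that are labelled by transitions, from top to bottom, and let $t_1,\dots,t_n$ be their labels. They all satisfy $\mathit{ok}$. We have $t_n=u_f$, and by the last conjunct of $\mathit{ok}$ only $t_1$ can be $u_0$.

Fix a place $p$. For each $j$ such that $t_j$ consumes from $p$, choose a left sibling $y_j$ of $x_j$ that satisfies $\mathit{good}_p$. The ancestors-or-self of $y_j$ labelled by transitions are exactly $x_1,\dots,x_{j-1}$. The three data tests of $\mathit{good}_p$ therefore give the following.

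1. There is $\mu(j)<j$ such that $t_{\mu(j)}$ produces in $p$ and $x_{\mu(j)}$ has an $\mathit{out}_p$ left sibling with the datum of $y_j$.
2. The nodes $y_j$ have pairwise different data.
3. No $t_l$ with $\mu(j)<l<j$ resets $p$.

All $\mathit{out}_p$ left siblings of $x_{\mu(j)}$ have the same datum. By item 2, the map $\mu$ is thus injective.

We now show by induction on $j$ that $t_1\cdots t_j$ can be fired. Suppose that $t_j$ consumes from $p$. Let $l<j$ be the position of the last earlier reset of $p$, or $0$ if there is none. Just before $t_j$, the number of tokens in $p$ is the number of producers minus the number of consumers at positions strictly between $l$ and $j$. The map $\mu$ sends these consumers, and $j$ itself, injectively to these producers. So $p$ holds at least one token. ∎

**Corollary 22.** *Let $X$ be a set of axes that contains $\uparrow^*$ and at least one of $\to^*,\leftarrow^*$. Then satisfiability for $\mathrm{XPath}(X)$ and for $\mathrm{regXPath}(X)$ is ACKERMANN-complete. If $\downarrow^*\in X$, the same holds for root-satisfiability.*

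## 7. The fragment regXPath($\downarrow^*,\uparrow^*$)

Throughout this section, $\varphi$ is vertical, so all requirements are closed under (Str). A node can then be stretched into a chain whose members carry different values. This allows us to disregard counts and to work with shapes alone.

Call an inference *tame* if it is a concatenation with $N_1=N_2=N$, or a rooting with $N\cup\nu(\mathit{Anc})\subseteq N_1$. Let $H_0$ be the set of shapes of the descriptors realized by the empty forest. Let $H_{n+1}$ consist of $H_n$ and the shapes of the conclusions of all tame inferences whose premises have shapes in $H_n$. There are at most $\sigma$ shapes, so $H_n\subseteq H_\sigma$ for all $n$.

**Lemma 23.** *Every shape in $H_n$ is the shape of a descriptor of size at most $b^{n+1}$ that is realized by a forest with at most $2^{b^{n+3}}$ nodes.*

*Proof.* We proceed by induction on $n$. The base case follows from Lemma 16(1).

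For the inductive step, consider a tame inference with conclusion $D$ and with premises $D_i$ whose shapes are in $H_n$. Let $S$ contain $N_1$, the range of $\nu$ in the case of a rooting, and one active value for each positive count in each descriptor involved. Then $|S|\le3m+3k\le b$. Restriction to $S$ preserves the shapes and, by Lemma 16(3), the inference. We assume that it has been performed.

Let $r=b^{n+1}$. For each $d\in S\setminus N_1$, put $d^1=d$ and choose fresh values $d^2,\dots,d^r$ outside $S$. In each descriptor, give all these replicas the requirement of $d$. By tameness, $d$ is named in none of the descriptors. We thus obtain descriptors $\hat D$ and $\hat D_i$ with unchanged shapes and with size at most $rb=b^{n+2}$.

Every positive count of $\hat D_i$ is at least $r$. Hence $\hat D_i$ lies above the descriptor that the inductive hypothesis provides for its shape. By Lemma 13, it is realized by a forest $F_i$ with at most $2^{b^{n+2}+b^{n+3}}$ nodes.

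For a concatenation, $F_1F_2$ realizes $\hat D$.

For a rooting by $\gamma$ and $\nu$, let $\nu^j$ be obtained from $\nu$ by replacing each value $d\notin N_1$ with $d^j$. We claim that

$$
F=\gamma_{\nu^1}(\gamma_{\nu^2}(\cdots\gamma_{\nu^r}(F_1)\cdots))
$$

realizes $\hat D$. There are two kinds of values.

- Consider a replica $d^j$, and let $M=\nu^{-1}(d)$. The inference gives $\gamma_M(F_1\otimes d^j)\in\delta(d)$. In $F\otimes d^j$, the $j$-th node of the chain has marks $M$, and the other nodes of the chain have none. By tameness, $M$ contains no anchor. The other nodes can thus be inserted by (Str), and $F\otimes d^j\in\delta(d)$.
- For any other value $d$, all nodes of the chain have the marks $M=\nu^{-1}(d)$. The inference gives $\gamma_M(F_1\otimes d)\in\delta(d)$, and the first form of (Str) gives $F\otimes d\in\delta(d)$.

In both cases of the inference, the forest has at most $2\cdot2^{b^{n+2}+b^{n+3}}+r\le2^{b^{n+4}}$ nodes. ∎

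**Theorem 24.** *Satisfiability and root-satisfiability for $\mathrm{regXPath}(\downarrow^*,\uparrow^*)$ are decidable in elementary time.*

*Proof.* Let $\varphi$ be root-satisfiable. By Proposition 6, there is a solution $T$ whose anchors take at most $k$ values along each branch.

Starting from $D_T$, decompose the forest below the root by repeated use of Lemma 15, until only empty forests remain. At each rooting, choose $N_1=N\cup\nu(\mathit{Anc})$. Every set of named values then consists of attribute values of the root and of anchor values from a single branch. It therefore has at most $2k$ elements, as required.

All these inferences are tame, so the shape of $D_T$ belongs to $H_\sigma$. By Lemma 23 and Propositions 17 and 6, $\varphi$ holds at the root of a data tree with at most $2^{b^{\sigma+3}}+1$ nodes. This bound is elementary in $|\varphi|$, and we run Algorithm 1 with it. ∎

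**Corollary 25.** *Let $X\subseteq\{\downarrow^*,\uparrow^*,\to^*,\leftarrow^*\}$. Satisfiability for $\mathrm{XPath}(X)$ is ACKERMANN-complete if $X$ contains $\uparrow^*$ and a sibling axis, and it is elementary otherwise.*

*Proof.* The first case is Corollary 22. In the second case, either $X\subseteq\{\downarrow^*,\uparrow^*\}$ and Theorem 24 applies, or $X\subseteq\{\downarrow^*,\to^*,\leftarrow^*\}$ and the problem is in 3EXPSPACE by [7]. ∎

## 8. Conclusions and future work

We have shown that XPath with data tests and all four reflexive-transitive axes has an ACKERMANN-complete satisfiability problem. The upper bound also covers the child and parent axes and the Kleene star. Since the logic is closed under Boolean operations, the same bound applies to containment and equivalence of formulas. Among the sets of reflexive-transitive axes, elementary complexity is lost exactly when $\uparrow^*$ is combined with a sibling axis.

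Two questions are not answered here. We have not optimized the bound of Theorem 24, so the exact complexity of the fragment with $\downarrow^*$ and $\uparrow^*$ remains to be determined. Moreover, Theorem 20 shows that the fragment of [7] stays decidable when the child axis is added, but it does not tell whether that extension is elementary.

## Appendix A. Proofs

### A.1. Proof of Lemma 8

Let $t'$ be obtained from $t\in L$ by a legal application of a rule to a proper subtree. The rule replaces a part of $t$ by two copies. This part is a subtree for (Dup) and (Ins), and a single node for (Str). If the marks of one copy are erased, we call its nodes *blank*.

Let $h:t'\to t$ be the map that identifies the two copies. It preserves labels, and it preserves the marks of all non-blank nodes. The following three facts hold for every axis occurring in $\varphi$. Recall that, in the case of (Str), only $\downarrow^*$ and $\uparrow^*$ occur.

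(a) The map $h$ sends steps to steps, and it sends a step crossing $x$ to a step crossing $h(x)$. Reflexivity is used here: a step between the two copies of one node becomes a step from that node to itself.

(b) If $(h(y),z)$ belongs to an axis, then so does $(y,z')$ for some $z'$ with $h(z')=z$. If both $h(y)$ and $z$ lie in the copied part, take $z'$ in the copy that contains $y$. Otherwise, any preimage of $z$ works.

(c) For every non-blank node $x$, there is a map $\iota:t\to t'$ with $\iota(h(x))=x$ that preserves labels, marks, and axes. It sends the copied part to a non-blank copy, which is the one containing $x$ if $x$ lies in a copy.

By (a) and (b), an expression has a walk from $x$ if and only if it has one from $h(x)$. Consequently, $h$ sends guarded walks to guarded walks. A hit ends at a non-blank node, so $h$ also sends hits to hits. By (c), if $x$ is not blank and an expression has a hit from $h(x)$, then it has one from $x$.

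It follows that (C1) holds everywhere in $t'$, and that (C2)–(C5) hold at all non-blank nodes. At a blank node, the second part of (C2) holds because hits are sent to hits. The first part of (C2), and (C3), hold there because the node has no marks.

For (C4) and (C5) at blank nodes, we show that no guarded hit starts at a blank node or has a step crossing one.

*Case (Ins).* The blank nodes form a subtree $s^\circ$, whose root has a free parent $p$. A walk that starts in $s^\circ$, or crosses one of its nodes, visits $s^\circ$. If the walk is a hit, it ends outside $s^\circ$, so some step leaves $s^\circ$.

This step either uses $\uparrow^*$, or starts at the root of $s^\circ$ and uses $\uparrow$, $\to^*$, or $\leftarrow^*$. In each case it crosses $p$. If the hit were guarded, (C5) at the non-blank node $p$ would give $p$ an anchor mark. This is impossible, because $p$ is free.

*Case (Str).* There is at most one blank node $x$, and in that case $h(x)$ is free. A hit starting at $x$ must leave $x$, and the step that does so crosses $x$. It is therefore enough to exclude guarded hits that cross $x$. By (a), the image of such a hit would be a guarded hit in $t$ that crosses $h(x)$. This contradicts (C5) in $t$.

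Hence $t'\in L$. ∎

### A.2. Proof of Lemma 9

The existence of a partial walk from a pair $(x,q)$ to a pair $(y,q')$ is expressible in monadic second-order logic. One states that every family of node sets, indexed by states, that contains $(x,q)$ and is closed under the transitions also contains $(y,q')$. The number of quantifier alternations in this formula does not depend on $\varphi$.

Each of (C1)–(C5) combines such formulas under a fixed number of further quantifier blocks. Thus $L$ is defined by a sentence of size elementary in $|\varphi|$ with a fixed number of quantifier alternations. The standard translation [17] costs one exponential per block. It gives a deterministic bottom-up automaton for the first-child/next-sibling encodings of the trees in $L$, with an elementary number $n$ of states.

A marked forest $G$ induces a function on these states: it maps the state reached on a forest $G'$ to the state reached on $GG'$. Forests that induce the same function are interchangeable in every context. The index of $\equiv$ is therefore at most $n^n$. ∎
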